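\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rmO}{\mathrm{O}}
\DeclareMathOperator{\Res}{Res}

\title{From lattice models to pure Virasoro symmetry:\\ a two-loop twist gap for coupled minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

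\begin{document}
\maketitle

\begin{abstract}
We determine which chiral fields of $N$ free bosons survive, to first order, a marginal perturbation by lattice vertex operators.
For a connected spanning set of charges, the surviving algebra is either the Casimir algebra of a simply laced root system or the Virasoro algebra.
In the second case, if $N\ge5$ and the scalar products are rational, the symmetry is broken uniformly in the spin.

The main application is to the coupled minimal models of Antunes and Behan, which are candidates for compact unitary conformal field theories with only Virasoro symmetry.
For every $N\ge 5$, we prove that their two-loop anomalous dimension operator is at least $\gamma/N$ on all currents orthogonal to the Virasoro vacuum module, where $\gamma>0$ is a universal constant.
Thus all the extra currents are lifted, as had been conjectured and checked up to spin $10$, and they have a twist gap at this order.

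We also construct two completely rational finite index subnets of a lattice conformal net whose intersection is the Virasoro net with $c=N$.
For $N\ge5$ they meet at a positive angle.
\end{abstract}

\section{Introduction}
A generic compact unitary two-dimensional conformal field theory (CFT) with central charge $c>1$ is expected to have no chiral fields other than those generated by the stress-energy tensor.
One also expects the twists $2\min(h,\bar h)$ of its non-vacuum Virasoro primaries to stay away from zero.
Such a twist gap is the standing hypothesis of the analytic Virasoro bootstrap \cite{CGMP19,PQR23}, although, to our knowledge, no example has been constructed.
The best understood compact non-rational theories come from lattices.
They were built as full vertex operator algebras by Moriwaki \cite{Mor23}, and as conformal nets and Wightman fields by Adamo, Giorgetti and Tanimoto \cite{AGT25}.
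Their chiral components always contain Heisenberg algebras, and the current-current deformations which move the lattice leave these algebras intact.
To approach the generic situation, one needs a perturbation that destroys currents, and a proof that it destroys all of them.

A prominent candidate is due to Antunes and Behan \cite{AB23}.
They couple $N$ copies of the $m$-th unitary minimal model through the fields $\phi_{(1,3)}$ and through products of four fields $\phi_{(1,2)}$, and they find infrared fixed points at couplings of order $1/m$.
As $m\to\infty$, the sector in which the flow takes place becomes a subtheory of a lattice model.
The currents of the $N$ Virasoro algebras acquire anomalous dimensions at two loops.
Antunes and Behan conjectured that for $N\ge5$ only the diagonal Virasoro algebra survives, and they raised the possibility of a positive twist gap.
They verified the lifting by computer for permutation singlets up to spin $10$ \cite{AB23}, and for the other currents below spin $10$ \cite{AB25}.
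Many related fixed points were found by Antunes and Suchel \cite{AS25}.
No principle is known that would make such a finite check sufficient: see \cite{YH26} for non-compact algebras in which the first extra current has arbitrarily high spin, and \cite{HY26} for criteria based on the asymptotic spectrum.

In this paper we treat all spins at once, with a uniform bound.
The two-loop anomalous dimensions are the eigenvalues of $\pi^2g^2\Gamma_N$, where $g$ is the quartic coupling and $\Gamma_N$ is an explicit positive operator on the tensor product of $N$ Virasoro vacuum modules with $c=1$.
Our main result (Theorem \ref{th:main}) is that there is a universal constant $\gamma>0$ such that
\[
 \Gamma_N\ \ge\ \frac{\gamma}{N}\,(1-P_{\Vir})\qquad\text{for all }N\ge5,
\]
where $P_{\Vir}$ is the projection onto the vacuum module of the diagonal Virasoro algebra.
The order $1/N$ is optimal.
In particular, the lifting conjecture holds, and the two-loop twists of the broken currents do not accumulate at zero as the spin grows.
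For arbitrary quartic couplings, we give a combinatorial criterion which decides whether the same happens (Theorem \ref{th:general}).

The proof takes place in the Heisenberg algebra, where the perturbation is described by screening operators.
Joint kernels of screening operators are a classical source of W-algebras \cite{FF96}, and it is known that large kernels require special configurations of charges, see e.g.\ \cite{LS16}.
We first show that, for a connected spanning set of charges of squared length $2$, a single non-integral scalar product reduces the kernel to the Virasoro algebra.
This settles the lifting, but it gives no control as the spin tends to infinity.
For that, we observe that any two charges at angle $2\pi/3$ generate an action of $\SU(3)$ on a lattice extension.
The representation theory of $\SU(3)$ then gives an operator inequality that does not depend on the spin.
Averaging it over all rotations, and comparing it with the spectrum of a spherical mean operator, we obtain an explicit gap.
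The scheme of bounding the square of a sum of projections by local computations goes back to Garland \cite{Gar73}; see also \cite{Kna88,Zuk03}, and \cite{KKN21} for symmetrization over a group.
To pass from all charges to finitely many, we use the spectral gap theorem of Benoist and de Saxc\'e \cite{BdS16} and the gap of Kac's random walk \cite{CCL03,Mas03}.

The same estimates have a non-perturbative consequence for conformal nets.
The Virasoro subnet of a conformal net is the fixed point net of all its quantum operations \cite{BDG23}.
For the $N$-th tensor power of the $\SU(2)$ net at level $1$, we show that two conditional expectations of finite index are enough.
If $N\ge5$, their alternating products converge to the Virasoro expectation exponentially fast and uniformly in the energy (Theorem \ref{th:nets}).

We stress what is not proved here.
We do not construct the infrared fixed points at finite $m$, and we do not bound higher orders of perturbation theory uniformly in the spin.
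The existence of a compact unitary CFT with only Virasoro symmetry therefore remains open.
Perturbation theory serves only to interpret $\Gamma_N$, and all our theorems are statements about well-defined operators and nets.

The plan is the following.
Section \ref{sec:prelim} collects the facts on Heisenberg algebras, screening operators and compact groups that we use.
Section \ref{sec:kernel} determines the joint kernels, and Section \ref{sec:gap} proves the uniform bounds.
Section \ref{sec:cmm} applies them to coupled minimal models, and Section \ref{sec:nets} to subnets of lattice nets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heisenberg algebras and Virasoro subalgebras}
Let $\frh$ be a real Hilbert space of dimension $N$.
The Heisenberg algebra has generators $\alpha(n)$, linear in $\alpha\in\frh$, with $[\alpha(m),\beta(n)]=m\delta_{m,-n}(\alpha,\beta)$.
For $\lambda\in\frh$, let $M_\frh(\lambda)$ be its irreducible unitary module generated by a unit vector $\Omega_\lambda$ with $\alpha(n)\Omega_\lambda=\delta_{n,0}(\alpha,\lambda)\Omega_\lambda$ for $n\ge0$.
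We write $M_\frh=M_\frh(0)$ and $\Omega=\Omega_0$.
The Sugawara operators $L_n=L_n^\frh$ have central charge $N$ and satisfy $[L_m,\alpha(n)]=-n\alpha(m+n)$.
The vector $\Omega_\lambda$ is primary of weight $(\lambda,\lambda)/2$.

We denote by $\Vir_\frh\subset M_\frh$ the Virasoro module generated by $\Omega$, and by $P_{\Vir}$ the orthogonal projection onto it.
By unitarity, $\Vir_\frh^\perp$ is spanned by the primaries of positive weight and their descendants.
For a subspace $\frk\subset\frh$ we identify $M_\frh$ with $M_\frk\otimes M_{\frk^\perp}$.
The group $\rmO(\frh)$ acts on $M_\frh$ by unitaries $U(g)$ which commute with the $L_n$ and fix $\Vir_\frh$ pointwise.
All the operators that we compare preserve the finite-dimensional eigenspaces of $L_0$.
An operator inequality is understood to hold on each eigenspace, with the same constants.

We need one consequence of the Kac determinant formula \cite{KR87}.
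The Virasoro Verma module with central charge $c$ and weight $h>0$ is irreducible if $c>1$, and also if $c=1$ and $4h$ is not the square of an integer.

\subsection{Screening operators}\label{sec:screening}
Let $\Sigma=\{\alpha\in\frh:(\alpha,\alpha)=2\}$.
For $\alpha\in\Sigma$, let $c_\alpha:M_\frh\to M_\frh(\alpha)$ be the unitary map which sends $\Omega$ to $\Omega_\alpha$ and commutes with the non-zero modes, and put
\[
 Y_\alpha(z)=c_\alpha\exp\Big(\sum_{n\ge1}\frac{\alpha(-n)}{n}z^n\Big)\exp\Big(-\sum_{n\ge1}\frac{\alpha(n)}{n}z^{-n}\Big).
\]
This is a primary field of weight $1$, and we have \cite{Kac98}
\begin{equation}\label{eq:Y}
 [\beta(n),Y_\alpha(z)]=(\alpha,\beta)z^nY_\alpha(z),\qquad
 [L_n,Y_\alpha(z)]=\partial_z\big(z^{n+1}Y_\alpha(z)\big),\qquad
 Y_\alpha(z)\Omega=e^{zL_{-1}}\Omega_\alpha.
\end{equation}
The \textbf{screening operator} with charge $\alpha$ is $Q_\alpha=\Res_zY_\alpha(z):M_\frh\to M_\frh(\alpha)$.
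By \eqref{eq:Y}, it commutes with the $L_n$ and annihilates $\Vir_\frh$.
We denote by $p_\alpha$ the orthogonal projection of $M_\frh$ onto $(\ker Q_\alpha)^\perp$, and by $s_\alpha\in\rmO(\frh)$ the reflection in $\alpha^\perp$.

Let $\Lambda\subset\frh$ be an even lattice generated by elements of $\Sigma$, possibly of rank smaller than $N$.
Let $V_\Lambda=\bigoplus_{\lambda\in\Lambda}M_\frh(\lambda)$ be the lattice vertex operator algebra.
By the Frenkel--Kac construction \cite{FK80,Kac98}, the simply connected compact group $G_\Lambda$ with root system $\Lambda\cap\Sigma$ acts unitarily on $V_\Lambda$ and commutes with $L_0$.
The zero weight space is $M_\frh$.
For a root $\alpha$, the operator $Q_\alpha$ is, up to a sign, the restriction to $M_\frh$ of the raising operator of the root subgroup $\SU(2)_\alpha$.

\begin{lemma}\label{lm:basic}
Let $\alpha,\beta\in\Sigma$ and $x\in M_\frh$.
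\begin{enumerate}[(a)]
\item $\ker Q_\alpha=\Vir_{\R\alpha}\otimes M_{\alpha^\perp}$. If $\alpha\in\Lambda$, this is the space of vectors of $M_\frh\subset V_\Lambda$ fixed by $\SU(2)_\alpha$.
\item $Q_\alpha^*Q_\alpha\ge2p_\alpha$.
\item $p_{-\alpha}=p_\alpha$ and $U(g)p_\alpha U(g)^*=p_{g\alpha}$. If $(\alpha,\beta)=0$, then $p_\alpha$ and $p_\beta$ commute.
\item $\|U(s_\alpha)x-x\|\le2\|p_\alpha x\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
On a zero weight vector in the spin $j$ representation of $\SU(2)_\alpha$, where $j$ is necessarily an integer, $Q_\alpha^*Q_\alpha$ acts as $j(j+1)$.
This gives (b) and the second claim of (a).
The operator $Q_\alpha$ acts only on the factor $M_{\R\alpha}$, and in rank one the $\SU(2)$-invariants are $\Vir_{\R\alpha}$ \cite{DG98}.
This proves (a), and (c) follows.
Finally, $U(s_\alpha)$ fixes $\Vir_{\R\alpha}\otimes M_{\alpha^\perp}$ pointwise, which gives (d).
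\end{proof}

A subset $R\subset\Sigma$ is \textbf{connected} if it is not the union of two non-empty mutually orthogonal subsets.
Suppose that $R$ is connected and spans $\frh$, and that $\frk\ne0,\frh$ is spanned by a subset of $R$.
Then some $\beta\in R$ lies neither in $\frk$ nor in $\frk^\perp$.
We will use this twice to argue by induction on $\dim\frk$.

\subsection{Marginal perturbations}\label{sec:marginal}
We recall why these operators control the breaking of chiral symmetry \cite{Zam89}, \cite[Section 2.2]{AB25}.
Perturb a unitary CFT by $g\int\phi$, where $\phi=\sum_j\psi_j\otimes\bar\psi_j$, all the factors are primaries of weight $1$, and the $\bar\psi_j$ are orthonormal.
To first order in $g$, a chiral field $w$ satisfies
\[
 \bar L_{-1}w=\pm\pi g\sum_j\big(\Res_z\psi_j(z)w\big)\otimes\bar\psi_j .
\]
If $w$ becomes a right primary of weight $\bar h$, then $\|\bar L_{-1}w\|^2=2\bar h\|w\|^2$.
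The anomalous dimensions of the currents, which equal their twists $2\bar h$, are thus given at order $g^2$ by the eigenvalues of the quadratic form
\begin{equation}\label{eq:twoloop}
 w\longmapsto\pi^2g^2\sum_j\|\Res_z\psi_j(z)w\|^2 .
\end{equation}
For the lattice theories of \cite{AGT25}, a vertex operator is marginal when the left and right parts of its charge both have squared length $2$.
For a perturbation by such fields, the restriction of \eqref{eq:twoloop} to the Heisenberg algebra is a combination, with positive coefficients, of the forms $\|Q_\alpha w\|^2$, where $\alpha$ runs over the left charges.

\subsection{Spectral gaps in compact groups}
For a unitary representation $U$ of a compact group $G$, let $A_G$ be the projection onto the invariant vectors.
The two results below are usually stated for $L^2(G)$.
By the Peter--Weyl theorem, they hold with the same constants in every unitary representation.

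\begin{theorem}[{\cite[Theorem 1.2]{BdS16}, extending \cite{BG08}}]\label{th:BdS}
Let $G$ be a connected compact Lie group with simple Lie algebra.
Let $X\subset G$ be a finite set which generates a dense subgroup, and assume that the matrices $\mathrm{Ad}\,g$, $g\in X$, have algebraic entries in some basis.
Then there is a constant $C$ such that $\|x-A_Gx\|\le C\max_{g\in X}\|U(g)x-x\|$ for every unitary representation $U$ and every vector $x$.
\end{theorem}

\begin{theorem}[\cite{Mas03,CCL03}]\label{th:Kac}
Let $N\ge3$, and let $A_{ij}$ be the projection onto the vectors fixed by the rotations in the $(i,j)$ coordinate plane.
In every unitary representation of $\SO(N)$,
\[
 \binom N2^{-1}\sum_{i<j}(1-A_{ij})\ \ge\ \frac{N+2}{2N(N-1)}\,(1-A_{\SO(N)}).
\]
\end{theorem}

\section{Joint kernels of screening operators}\label{sec:kernel}
The next lemma says that a screening operator acts to top order as a de Rham differential, provided that its charge generates a Verma module.

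\begin{lemma}\label{lm:step}
Let $\frk\subset\frh$ be a subspace, and let $\beta\in\Sigma$ lie neither in $\frk$ nor in $\frk^\perp$.
If $\frk=\R\alpha$ is one-dimensional, with $\alpha\in\Sigma$, assume that $(\alpha,\beta)\notin\Z$.
Then, with $\frk'=\frk+\R\beta$,
\[
 \big(\Vir_\frk\otimes M_{\frk^\perp}\big)\cap\ker Q_\beta=\Vir_{\frk'}\otimes M_{\frk'^\perp}.
\]
\end{lemma}
\begin{proof}
As $Q_\beta$ acts only on the factor $M_{\frk'}$, we may assume that $\frh=\frk'$.
The inclusion $\supset$ is clear.
Write $\beta=\beta_0+bu$, where $0\ne\beta_0\in\frk$, $u$ is a unit vector orthogonal to $\frk$, and $b\ne0$.
Put $J_n=u(n)$.

The vector $\Omega_{\beta_0}\in M_\frk(\beta_0)$ has weight $h=(\beta_0,\beta_0)/2\in(0,1)$.
If $\dim\frk=1$, then $h=(\alpha,\beta)^2/4\ne1/4$.
In all cases the Verma module with central charge $\dim\frk$ and weight $h$ is irreducible.
Hence it is isomorphic to the module $\mathcal M$ generated from $\Omega_{\beta_0}$ by the $L^\frk_n$.
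The space $E=\mathcal M\otimes M_{\R u}(bu)\subset M_\frh(\beta)$ therefore has graded dimension $q\prod_{n\ge1}(1-q^n)^{-2}$.

The operators $L_n$, $J_n$ and $1$ span a Lie algebra.
The difference $L_n-L_n^\frk$ is the Sugawara operator of $J$, so this Lie algebra generates $E$ from $\Omega_\beta$, and it generates $\Vir_\frk\otimes M_{\R u}$ from $\Omega$.
For a partition $\nu$, write $L_{-\nu}=L_{-\nu_1}L_{-\nu_2}\cdots$, and similarly for $J$.
By the Poincar\'e--Birkhoff--Witt theorem, $E$ is spanned by
\begin{equation}\label{eq:basis}
 L_{-\nu}\,J_{-\kappa}\,L_{-1}^a\,\Omega_\beta,
\end{equation}
where all the parts of $\nu$ are at least $2$, $\kappa$ is arbitrary and $a\ge0$.
The number of these vectors in each weight equals the dimension of $E$ in that weight, so they are linearly independent.
In the same way, as $L_{-1}\Omega=0$, every $x\in\Vir_\frk\otimes M_{\R u}$ can be written as
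\[
 x=\sum_\nu L_{-\nu}\,f_\nu(J_{-1},J_{-2},\dots)\,\Omega
\]
with polynomials $f_\nu$.
By \eqref{eq:Y},
\[
 Q_\beta x=\sum_\nu L_{-\nu}\Res_z f_\nu(J_{-1}-bz^{-1},J_{-2}-bz^{-2},\dots)\,e^{zL_{-1}}\Omega_\beta ,
\]
and this is already an expansion in the basis \eqref{eq:basis}.
Suppose that some $f_\nu$ has degree $d\ge1$, and let $f$ be its homogeneous part of degree $d$.
The terms of $Q_\beta x$ with this $\nu$ and with exactly $d-1$ factors $J$ are
\[
 -b\,L_{-\nu}\sum_{n\ge1}\frac{\partial f}{\partial J_{-n}}\,\frac{L_{-1}^{n-1}}{(n-1)!}\,\Omega_\beta\ \ne\ 0 .
\]
So $Q_\beta x=0$ forces all the $f_\nu$ to be constant, that is, $x\in\Vir_\frh$.
\end{proof}

\begin{theorem}\label{th:kernel}
Let $R\subset\Sigma$ be connected and span $\frh$, and put $W_R=\bigcap_{\alpha\in R}\ker Q_\alpha$.
\begin{enumerate}[(a)]
\item If all the scalar products of elements of $R$ are integers, then $\Lambda=\Z R$ is an irreducible root lattice and $W_R=V_\Lambda^{G_\Lambda}$.
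\item Otherwise, $W_R=\Vir_\frh$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The group $\Lambda$ is an even lattice generated by a connected set of roots.
The orbit of $R$ under the reflections $s_\alpha$, $\alpha\in R$, is a simply laced root system generating $\Lambda$, so it equals $\Lambda\cap\Sigma$.
Hence the subgroups $\SU(2)_\alpha$, $\alpha\in R$, generate $G_\Lambda$.
The invariants of $G_\Lambda$ have weight zero, and the claim follows from Lemma \ref{lm:basic}(a).

(b) Choose $\alpha,\beta\in R$ with $(\alpha,\beta)\notin\Z$.
By Lemmas \ref{lm:basic}(a) and \ref{lm:step}, we have $W_R\subset\Vir_\frk\otimes M_{\frk^\perp}$ for the plane $\frk=\R\alpha+\R\beta$.
As long as $\frk\ne\frh$, there is an element of $R$ neither in $\frk$ nor in $\frk^\perp$, and Lemma \ref{lm:step} allows us to add it to $\frk$.
We end with $W_R\subset\Vir_\frh$.
The opposite inclusion always holds.
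\end{proof}

Case (a) is classical.
The algebra $V_\Lambda^{G_\Lambda}$ is the Casimir algebra, or principal W-algebra with $c=N$, of the root system, and it is larger than $\Vir_\frh$ when $N\ge2$ \cite{BS93}.

\section{Uniform lower bounds}\label{sec:gap}

\subsection{An inequality from $\SU(3)$}
\begin{lemma}\label{lm:SU3}
Let $\alpha_1,\alpha_2,\alpha_3\in\Sigma$ have sum zero, and put $B=p_{\alpha_1}+p_{\alpha_2}+p_{\alpha_3}$.
Then $B^2\ge\frac43B$.
\end{lemma}
\begin{proof}
The $\alpha_i$ generate a root lattice $\Lambda$ of type $A_2$, so $\SU(3)$ acts on $V_\Lambda$.
Let $K_i\subset\SU(3)$ be the stabilizer of the $i$-th coordinate line of $\C^3$.
It is generated by the maximal torus and one root subgroup.
By Lemma \ref{lm:basic}(a), with a suitable numbering, $1-p_{\alpha_i}$ is the restriction of $A_{K_i}$ to the zero weight space.
It is therefore enough to show that $\sum_iA_{K_i}\le5/3$ in every non-trivial irreducible representation of $\SU(3)$.
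Indeed, the spectrum of $B$ is then contained in $\{0\}\cup[4/3,3]$.

The representations with a $K_i$-fixed vector are those occurring in $L^2(\C P^2)$.
They are the spaces of harmonic polynomials on $\C^3$ of bidegree $(k,k)$, restricted to the unit sphere.
In each of them the $K_i$-fixed vectors form a line.
For $i=1$, with $z'=(z_2,z_3)$, this line is spanned by
\[
 f_1(z)=\sum_{j=0}^k\frac{(-1)^j\,k!^2}{(k-j)!^2\,j!\,(j+1)!}\,|z_1|^{2(k-j)}|z'|^{2j},
\]
as one checks from $\Delta|z_1|^{2a}=4a^2|z_1|^{2a-2}$ and $\Delta|z'|^{2j}=4j(j+1)|z'|^{2j-2}$.
Define $f_2,f_3$ by permuting the coordinates.
These three vectors have the same norm, and $f_i$ is a multiple of the reproducing kernel at the $i$-th basis vector.
So for $i\ne j$,
\[
 \frac{\langle f_i,f_j\rangle}{\|f_i\|^2}=\frac{f_1(0,1,0)}{f_1(1,0,0)}=\frac{(-1)^k}{k+1}=:t_k .
\]
The non-zero eigenvalues of $\sum_iA_{K_i}$ are eigenvalues of the Gram matrix of the normalized $f_i$, which are $1+2t_k$ and $1-t_k$.
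For $k\ge1$, the largest value is $5/3$, attained at $k=2$.
\end{proof}

\subsection{The average over all charges}
Let $d\alpha$ be the rotation invariant probability measure on $\Sigma$, and put
\[
 H=\int_\Sigma p_\alpha\,d\alpha .
\]
For $x\in M_\frh$, the map $\alpha\mapsto p_\alpha x$ is continuous and even, and it takes values in a finite-dimensional space.
Let $a_k(x)\ge0$ be the squared $L^2$-norm of its spherical harmonic component of degree $k$.
Let $\varphi_x(t)$ be the mean of $\langle p_\alpha x,p_\beta x\rangle$ over all pairs with $(\alpha,\beta)=2t$.
By the Funk--Hecke formula \cite{Mul66},
\begin{equation}\label{eq:FH}
 \varphi_x(t)=\sum_{k\text{ even}}a_k(x)Z_k(t),\qquad \varphi_x(1)=\langle x,Hx\rangle,\qquad a_0(x)=\|Hx\|^2 .
\end{equation}
Here $Z_k$ is the zonal spherical polynomial in dimension $N$, normalized by $Z_k(1)=1$.
It has Laplace's integral representation \cite{Mul66}
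\begin{equation}\label{eq:Laplace}
 Z_k(t)=\mathbb E\big[(t+i\sqrt{1-t^2}\,\xi)^k\big],
\end{equation}
where $\xi$ is one coordinate of a uniformly distributed unit vector in $\R^n$, $n=N-1$.
The first even moments of $\xi$ are
\[
 m_2=\frac1n,\qquad m_4=\frac3{n(n+2)},\qquad m_6=\frac{15}{n(n+2)(n+4)} .
\]
In particular,
\begin{equation}\label{eq:Z0}
 Z_2(0)=-m_2,\qquad |Z_k(0)|\le m_4\quad\text{for even }k\ge4 .
\end{equation}

\begin{lemma}\label{lm:zonal}
Let $N\ge4$ and $\mu=\frac3{28}\max(N-8,0)$.
Then $Z_k(\frac12)+\mu Z_k(0)\le\frac17$ for every even $k\ge2$.
\end{lemma}
\begin{proof}
For $k=2$, the left-hand side is $\frac14-(\frac34+\mu)/n$.
This is at most $\frac17$ if $n\le7$, and it equals $\frac17$ if $n\ge8$.
Next, \eqref{eq:Laplace} gives
\[
 Z_4(\tfrac12)=\tfrac1{16}(1-18m_2+9m_4)\le\tfrac1{16}.
\]
For $k\ge6$, it gives
\[
 |Z_k(\tfrac12)|\le\mathbb E\Big[\Big(\frac{1+3\xi^2}4\Big)^3\Big]=\frac{1+9m_2+27m_4+27m_6}{64}=:b_n .
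\]
The numbers $b_n$ decrease with $n$, and $b_4=559/4096<\frac17$, $b_8<\frac1{16}$.
This settles $5\le N\le8$, where $\mu=0$.
For $N\ge9$ and $k\ge4$, we have $\mu|Z_k(0)|\le\frac{3n}{28}m_4\le\frac9{280}$ by \eqref{eq:Z0}, and $\frac1{16}+\frac9{280}<\frac17$.
For $N=4$, the formula $Z_k(\cos\vartheta)=\frac{\sin(k+1)\vartheta}{(k+1)\sin\vartheta}$ gives $|Z_k(\frac12)|\le\frac1{k+1}\le\frac17$ for $k\ge6$.
\end{proof}

\begin{theorem}\label{th:sphere}
Let $N\ge4$. Then
\[
 H\ \ge\ \delta_N(1-P_{\Vir}),\qquad\delta_N=\frac2{9\max(N,8)} .
\]
\end{theorem}
\begin{proof}
Fix $x\in M_\frh$ and write $\varphi=\varphi_x$, $a_k=a_k(x)$.
Take the expectation of the inequality of Lemma \ref{lm:SU3} in $x$, and average over all rotations of the triple.
As $(\alpha_i,\alpha_j)=-1$ for $i\ne j$ and $\varphi$ is even, we get $3\varphi(1)+6\varphi(\frac12)\ge4\varphi(1)$, that is,
\begin{equation}\label{eq:sixth}
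 \varphi(\tfrac12)\ge\tfrac16\varphi(1).
\end{equation}
By Lemma \ref{lm:basic}(c), we also have $\varphi(0)\ge0$.
Together with \eqref{eq:FH} and Lemma \ref{lm:zonal}, this gives
\[
 \tfrac16\varphi(1)\le\varphi(\tfrac12)+\mu\varphi(0)\le(1+\mu)a_0+\tfrac17\big(\varphi(1)-a_0\big).
\]
Hence $\varphi(1)\le(36+42\mu)a_0=\delta_N^{-1}a_0$.
By \eqref{eq:FH}, this means that $H^2\ge\delta_NH$, so every non-zero eigenvalue of $H$ is at least $\delta_N$.
By continuity, $\ker H$ is the joint kernel of all the $p_\alpha$.
This is $\Vir_\frh$, by Theorem \ref{th:kernel}(b) with $R=\Sigma$.
\end{proof}

\begin{example}
The $\rmO(\frh)$-invariant vectors of weight $4$ orthogonal to $\Vir_\frh$ form a line.
Let $x$ span it.
For a unit vector $u$, the vector $p_{\sqrt2u}x$ is a fixed multiple of the rank one primary
\[
 w_u=\big(u(-1)^4-2u(-3)u(-1)+\tfrac32u(-2)^2\big)\Omega .
\]
We have $\langle w_u,w_{u'}\rangle=24t^4+30t^2$ with $t=(u,u')$.
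Thus \eqref{eq:sixth} is an equality for this $x$.
Averaging over $u$ and $u'$ shows that $Hx=\frac{5N+22}{9N(N+2)}x$, so $\delta_N$ is optimal up to a bounded factor.
\end{example}

\subsection{Finite sets of charges}
We call $R\subset\Sigma$ \textbf{admissible} if it is finite and connected, it spans $\frh$, and its scalar products are rational but not all integers.

\begin{lemma}\label{lm:rotation}
Let $N\ge5$ and let $R$ be admissible.
There is a constant $C_R$ such that, in every unitary representation $U$ of $\rmO(\frh)$,
\[
 \|x-A_{\SO(\frh)}x\|^2\le C_R\sum_{\alpha\in R}\|U(s_\alpha)x-x\|^2 .
\]
\end{lemma}
\begin{proof}
Let $K$ be the closed group generated by the $s_\alpha$, $\alpha\in R$.
Choose $\alpha,\beta\in R$ with $(\alpha,\beta)=2\cos\vartheta\notin\Z$.
This number is rational, so it is not an algebraic integer, and $\vartheta/\pi$ is irrational.
As $s_\alpha s_\beta$ is a rotation by $2\vartheta$, the group $K$ contains $\SO(\frk)$ for $\frk=\R\alpha+\R\beta$.

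Suppose now that $K\supset\SO(\frk)$, where $\frk\ne\frh$ is spanned by elements of $R$ and $\dim\frk\ge2$.
Take $\beta\in R$ neither in $\frk$ nor in $\frk^\perp$.
Then $\frk$ and $s_\beta\frk$ are distinct hyperplanes of $\frk'=\frk+\R\beta$, and $K\supset\SO(s_\beta\frk)$.
The subalgebra $\mathfrak{so}(\frk)$ is maximal in $\mathfrak{so}(\frk')$, because the quotient is the irreducible real representation $\frk$.
So $K\supset\SO(\frk')$, and by induction $K=\rmO(\frh)$.

Consequently, the products $s_\alpha s_\beta$, $\alpha,\beta\in R$, generate a dense subgroup of $\SO(\frh)$.
They have algebraic entries in the orthonormal basis obtained from a basis in $R$ by the Gram--Schmidt procedure.
As $\mathfrak{so}(\frh)$ is simple for $N\ge5$, Theorem \ref{th:BdS} applies.
\end{proof}

\begin{theorem}\label{th:finite}
Let $N\ge5$ and let $R$ be admissible.
There is $\delta_R>0$ such that
\[
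 \sum_{\alpha\in R}Q_\alpha^*Q_\alpha\ \ge\ 2\sum_{\alpha\in R}p_\alpha\ \ge\ \delta_R(1-P_{\Vir}).
\]
\end{theorem}
\begin{proof}
The first inequality is Lemma \ref{lm:basic}(b).
For the second, it is enough to consider $x\perp\Vir_\frh$.
Put $\epsilon^2=\sum_{\alpha\in R}\|p_\alpha x\|^2$ and $\bar x=A_{\SO(\frh)}x$, so that $\bar x\perp\Vir_\frh$.
By Lemmas \ref{lm:basic}(d) and \ref{lm:rotation}, $\|x-\bar x\|\le C\epsilon$ with $C=2\sqrt{C_R}$.
Hence $\|p_\alpha\bar x\|\le(1+C)\epsilon$ for $\alpha\in R$.
By rotation invariance, the same holds for every $\alpha\in\Sigma$.
Theorem \ref{th:sphere} gives $\delta_N\|\bar x\|^2\le(1+C)^2\epsilon^2$, and therefore $\|x\|^2\le\big(C^2+(1+C)^2/\delta_N\big)\epsilon^2$.
\end{proof}

\section{Coupled minimal models}\label{sec:cmm}

\subsection{The two-loop operator}
In \cite{AB23}, the $N$-fold tensor product of the minimal model with $c=1-\frac6{m(m+1)}$ is perturbed by a multiple of $\sum_i\phi^i_{(1,3)}$ and by
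\begin{equation}\label{eq:sigma}
 g\binom N4^{-1/2}\sum_F\ \prod_{i\in F}\phi^i_{(1,2)},
\end{equation}
where $F$ runs over the four-element subsets of $\{1,\dots,N\}$.
At the coupled fixed points, $g$ is to leading order a non-zero multiple of $1/m$.
The leading anomalous dimensions of the currents are given by \eqref{eq:twoloop} evaluated at $m=\infty$.
There each factor has $c=1$, and the weights of $\phi_{(1,2)}$ and $\phi_{(1,3)}$ are $1/4$ and $1$.

We realize these data in the Heisenberg algebra.
Fix an orthonormal basis $v_1,\dots,v_N$ of $\frh$, and put
\[
 \cV_N=\Vir_{\R v_1}\otimes\dots\otimes\Vir_{\R v_N}\subset M_\frh,\qquad
 \alpha_i=\sqrt2\,v_i,\qquad\alpha_F=\frac1{\sqrt2}\sum_{i\in F}v_i .
\]
The space $\cV_N$ is the space of currents at $m=\infty$.
By Lemma \ref{lm:basic}, the projection onto it is $P_\cV=\prod_i(1-p_{\alpha_i})$.
Under the $N$ Virasoro algebras, $\Omega_{\alpha_F}$ generates the irreducible unitary module with weights $1/4$ for $i\in F$ and $0$ for $i\notin F$.
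This is the module of the left part of $\prod_{i\in F}\phi^i_{(1,2)}$.
The action of a primary field on the vacuum sector depends only on the module that it generates, by the skew-symmetry formula $Y_{\alpha_F}(z)w=e^{zL_{-1}}Y(w,-z)\Omega_{\alpha_F}$, where $Y(w,\cdot)$ is the field of $w\in\cV_N$.
So the residue in \eqref{eq:twoloop} is $Q_{\alpha_F}w$.
In the same way, $\phi^i_{(1,3)}$ gives $Q_{\alpha_i}$, which vanishes on $\cV_N$.

Accordingly, we define the \textbf{two-loop operator} $\Gamma_N$ on $\cV_N$ by
\begin{equation}\label{eq:Gamma}
 \langle x,\Gamma_Nx\rangle=\binom N4^{-1}\sum_F\|Q_{\alpha_F}x\|^2 .
\end{equation}
It commutes with the $L_n$, and the two-loop anomalous dimensions are the eigenvalues of $\pi^2g^2\Gamma_N$.
The matrix elements of the $Q_{\alpha_F}$ between primaries are the three-point coefficients of \cite[(2.19)]{AB25}.
The rank condition tested there at spin $J$ says that $\Gamma_N$ is injective on the primaries of weight $J$.

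\begin{example}\label{ex:spin2}
Let $\omega_i=\frac12v_i(-1)^2\Omega$.
By \eqref{eq:Y}, $Q_{\alpha_F}\omega_i=0$ for $i\notin F$, and
\[
 Q_{\alpha_F}\omega_i=\big(\tfrac14\alpha_F-\tfrac1{\sqrt2}v_i\big)(-1)\,\Omega_{\alpha_F}\qquad\text{for }i\in F.
\]
The vector $x=\omega_1-\omega_2$ is a primary of norm one.
The number $\|Q_{\alpha_F}x\|^2$ is $3/8$ if $F$ contains exactly one of $1,2$, and it is $1$ if $F$ contains both.
So
\[
 \langle x,\Gamma_Nx\rangle=\binom N4^{-1}\left(\frac34\binom{N-2}3+\binom{N-2}2\right)=\frac3{N-1},
\]
in agreement with \cite[(13)]{AB23}.
\end{example}

\subsection{The twist gap}
Theorem \ref{th:finite} already gives a gap for each $N\ge5$.
To obtain the correct dependence on $N$, we show that the angle between $\cV_N$ and the rotation invariant vectors is bounded below independently of $N$.

\begin{proposition}\label{pr:angle}
Let $N\ge5$, and let $x\in M_\frh$ be $\SO(\frh)$-invariant and orthogonal to $\Vir_\frh$.
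Then $\|x\|^2\le12\,\|(1-P_\cV)x\|^2$.
\end{proposition}
\begin{proof}
By Theorem \ref{th:sphere}, $H$ is invertible on $\Vir_\frh^\perp$, and it commutes with the rotations.
So $y=H^{-1}x$ is also invariant.
Put $D=\sum_ip_{\alpha_i}$.
As $\langle x,p_\alpha y\rangle$ does not depend on $\alpha\in\Sigma$, we have $\langle x,Dy\rangle=N\langle x,Hy\rangle=N\|x\|^2$.
Since $D=(1-P_\cV)D$, it follows that
\begin{equation}\label{eq:CS}
 N\|x\|^2\le\|(1-P_\cV)x\|\,\|Dy\| .
\end{equation}
The group $\SO(\frh)$ acts transitively on orthonormal pairs, so $\|Dy\|^2=N\varphi_y(1)+N(N-1)\varphi_y(0)$.
By \eqref{eq:FH}, \eqref{eq:Z0} and Theorem \ref{th:sphere},
\[
 a_0(y)=\|x\|^2,\qquad\varphi_y(1)\le\delta_N^{-1}\|x\|^2,\qquad\varphi_y(0)\le\|x\|^2+\frac3{N^2-1}\,\varphi_y(1).
\]
For $N\ge5$, we have $\frac{N+4}{N+1}\le\frac32$ and $\delta_N^{-1}\le\frac{36}5N$. Therefore
\[
 \|Dy\|^2\le\Big(N\,\frac{N+4}{N+1}\,\delta_N^{-1}+N(N-1)\Big)\|x\|^2\le12N^2\|x\|^2 .
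\]
Inserting this in \eqref{eq:CS} completes the proof.
\end{proof}

\begin{theorem}\label{th:main}
There is a constant $\gamma>0$ such that, for every $N\ge5$,
\[
 \Gamma_N\ \ge\ \frac\gamma N\,(1-P_{\Vir})\qquad\text{on }\cV_N .
\]
In particular, $\ker\Gamma_N=\Vir_\frh$, and the infimum of the non-zero eigenvalues of $\Gamma_N$, taken over all weights, lies between $\gamma/N$ and $3/(N-1)$.
\end{theorem}
\begin{proof}
As $\Gamma_N$ is positive and vanishes on $\Vir_\frh$, it is enough to consider $x\in\cV_N$ orthogonal to $\Vir_\frh$.
Let $S\subset\{1,\dots,N\}$ have five elements, and let $\frh_S$ be the span of the $v_i$, $i\in S$.
The set
\[
 R_S=\{\alpha_i:i\in S\}\cup\{\alpha_F:F\subset S\}
\]
is admissible in $\frh_S$.
Indeed, $(\alpha_i,\alpha_F)=1$ for $i\in F$, and $(\alpha_F,\alpha_{F'})=3/2$ for distinct $F,F'\subset S$.
All these configurations are isometric, so Lemma \ref{lm:rotation} holds for them with one constant $C$, which depends neither on $S$ nor on $N$.
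We apply it to the representation of $\rmO(\frh_S)$ on $M_\frh$.
Using $p_{\alpha_i}x=0$ and Lemma \ref{lm:basic}(b),(d), we obtain
\[
 \|x-A_{\SO(\frh_S)}x\|^2\le4C\sum_{F\subset S}\|p_{\alpha_F}x\|^2\le2C\sum_{F\subset S}\|Q_{\alpha_F}x\|^2 .
\]
For distinct $i,j\in S$, we have $\|x-A_{ij}x\|\le\|x-A_{\SO(\frh_S)}x\|$.
Each $S$ contains five sets $F$.
Averaging over $S$ and over the pairs in $S$, we get
\[
 \binom N2^{-1}\sum_{i<j}\|x-A_{ij}x\|^2\le10C\,\langle x,\Gamma_Nx\rangle .
\]
With $\bar x=A_{\SO(\frh)}x$, Theorem \ref{th:Kac} now gives
\[
 \|x-\bar x\|^2\le20CN\,\langle x,\Gamma_Nx\rangle .
\]
The vector $\bar x$ is invariant and orthogonal to $\Vir_\frh$, and $(1-P_\cV)\bar x=(1-P_\cV)(\bar x-x)$.
So $\|\bar x\|^2\le12\|x-\bar x\|^2$ by Proposition \ref{pr:angle}.
Altogether,
\[
 \|x\|^2=\|\bar x\|^2+\|x-\bar x\|^2\le260\,CN\,\langle x,\Gamma_Nx\rangle ,
\]
and we can take $\gamma=1/(260C)$.
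The upper bound is Example \ref{ex:spin2}.
\end{proof}

\begin{remark}
The perturbation lies in the closed sector generated by the fields $\phi^i_{(1,s)}$.
At $m=\infty$, every state of this sector has either $\bar h=0$ or $\bar h\ge1/4$.
Within this sector, the currents and their right-moving counterparts are thus the only fields whose twist vanishes in the limit.
The light fields $\phi_{(r,r)}$, $r>1$, of the modular invariant theory lie outside this sector, and we make no claim about them.
We have not computed a numerical value of $\gamma$, which involves the constant of Theorem \ref{th:BdS} for one fixed finite subset of $\SO(5)$.
\end{remark}

Finally, we allow different couplings $g_F$ for the different sets $F$ in \eqref{eq:sigma}, as in \cite{AS25}.
Let $\mathcal F$ be the family of the sets with $g_F\ne0$.
We assume that the model does not decouple: there is no partition of $\{1,\dots,N\}$ into two non-empty parts such that each $F\in\mathcal F$ is contained in one of them.
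Define $\Gamma$ on $\cV_N$ by $\langle x,\Gamma x\rangle=\sum_F|g_F|^2\|Q_{\alpha_F}x\|^2$.

\begin{theorem}\label{th:general}
If two members of $\mathcal F$ meet in an odd number of points, then $\Gamma\ge\delta(1-P_{\Vir})$ for some $\delta>0$.
Otherwise, $\ker\Gamma$ is the Casimir algebra of an irreducible simply laced root system of rank $N$.
\end{theorem}
\begin{proof}
The set $R=\{\alpha_1,\dots,\alpha_N\}\cup\{\alpha_F:F\in\mathcal F\}$ is connected and spans $\frh$, and $\ker\Gamma=W_R$.
Its scalar products are integers, except possibly for $(\alpha_F,\alpha_{F'})=|F\cap F'|/2$.
In the first case, $N\ge5$ and $R$ is admissible, so Theorem \ref{th:finite} applies.
In the second case, Theorem \ref{th:kernel}(a) applies.
\end{proof}

\begin{example}
For $N=4$ the root system is $D_4$.
This accounts for the enhanced symmetry observed in \cite{AB23} for four copies, and it shows that the hypothesis $N\ge5$ in Theorem \ref{th:main} is necessary.
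\end{example}

\section{Finite index subnets of lattice nets}\label{sec:nets}
Let $\Lambda=\sqrt2\,\Z^N\subset\frh$, with respect to the basis $v_1,\dots,v_N$.
The unitary vertex operator algebra $V_\Lambda$ is strongly local.
Its conformal net $\cA$ on $S^1$ is the $N$-th tensor power of the $\SU(2)$ net at level $1$, which is completely rational \cite{DX06}.
We use the following facts from \cite[Section 7]{CKLW18}.
Unitary subalgebras $W\subset V_\Lambda$ are strongly local and correspond bijectively to covariant subnets of $\cA$.
The Jones projection of the subnet is the projection onto the closure of $W$.
The correspondence is compatible with taking fixed points under compact groups of automorphisms.
We write $\Vir_N\subset\cA$ for the Virasoro subnet, and we continue to write $P_{\Vir}$ for its Jones projection.

The group $\SO(3)^N\rtimes S_N$ acts faithfully on $V_\Lambda$, and the fixed points of $\SO(3)^N$ are $\cV_N$.
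The fixed points of the maximal torus, which consists of the rotations about one axis in each factor, are $M_\frh$.

\begin{theorem}\label{th:nets}
For every $N\ge2$, the net $\cA$ has two completely rational subnets $\cB_1,\cB_2$ of finite index such that
\[
 \cB_1(I)\cap\cB_2(I)=\Vir_N(I)\qquad\text{for every interval }I .
\]
If $N\ge5$, their Jones projections satisfy $\|P_1P_2-P_{\Vir}\|<1$.
\end{theorem}
\begin{proof}
Let $r$ be the rotation in the plane of $v_1,v_2$ with $rv_1=\frac35v_1+\frac45v_2$.
Put $\Lambda'=r\Lambda$ and $\Lambda_0=\Lambda\cap\Lambda'$.
Then
\[
 \Lambda_0=\{\sqrt2\,(n_1,\dots,n_N)\in\Lambda:3n_1\equiv n_2\bmod5\},
\]
and $\Lambda_0$ has index $5$ in both lattices.
All scalar products in $\Lambda$ and in $\Lambda'$ are even, so we may use the trivial cocycle for both.
Then $V_{\Lambda_0}$ is a common unitary subalgebra of $V_\Lambda$ and $V_{\Lambda'}$.
In $V_\Lambda$, it is the fixed point algebra of a torus element $a=(a_1,a_2,1,\dots,1)$, where $a_1$ and $a_2$ have order $5$.
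In $V_{\Lambda'}$, it is likewise the fixed point algebra of a torus element $a'$ of order $5$.

Let $\mathbb O,\mathbb I\subset\SO(3)$ be octahedral and icosahedral groups with algebraic matrix entries, where $\mathbb I$ has a five-fold axis along the axis of the torus.
Both are maximal among the proper closed subgroups of $\SO(3)$.
Define
\[
 W_1=(V_\Lambda)^{\mathbb O^N\rtimes S_N},\qquad W_2=(V_{\Lambda'})^{\mathbb I^N}.
\]
As $a'\in\mathbb I^N$, we have $W_2\subset V_{\Lambda_0}\subset V_\Lambda$.
Both algebras contain $\Vir_\frh$.
The corresponding subnets $\cB_1,\cB_2\subset\cA$ have indices $24^NN!$ and $60^N$.
They are completely rational, because this property passes to finite index subnets \cite{Lon03}.

Let $x\in W_2$ be orthogonal to $\Vir_\frh$, and put $\epsilon=\|(1-P_1)x\|$.
We write $O(\epsilon)$ for a quantity bounded by $\epsilon$ times a constant that depends only on $N$.

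The vector $x$ is fixed by $a$, and every element of $\mathbb O^N\rtimes S_N$ moves it by at most $2\epsilon$.
So it is moved by at most $2\epsilon$ by the elements of $\mathbb O\cup a_1\mathbb Oa_1^{-1}$ acting in the first factor.
By maximality, $\mathbb O$ is its own normalizer, and $a_1\notin\mathbb O$.
Hence this set generates a dense subgroup of $\SO(3)$.
By Theorem \ref{th:BdS}, $x$ is within $O(\epsilon)$ of the invariants of the first factor.
Using the permutations, we obtain the same for each factor.
The $N$ projections onto these invariants commute, so $x$ is within $O(\epsilon)$ of $\cV_N$.
In particular, if $x_0$ is the component of $x$ in $M_\frh$, then
\[
 \|x-x_0\|=O(\epsilon),\qquad\|p_{\alpha_i}x_0\|=O(\epsilon)\quad\text{for all }i .
\]

Now regard $x$ as a vector of $V_{\Lambda'}$.
It is fixed by $\mathbb I^N$.
The torus fixes $x_0$, so it moves $x$ by $O(\epsilon)$.
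In each factor, $\mathbb I$ and a torus element of order $7$ generate a dense subgroup of $\SO(3)$.
By Theorem \ref{th:BdS} again, $x$ is within $O(\epsilon)$ of the $\SO(3)^N$-invariants of $V_{\Lambda'}$, which are $U(r)\cV_N$.
Thus $\|p_{r\alpha_1}x_0\|=O(\epsilon)$.
The permutations move $x_0$ by at most $2\epsilon$, and so $\|p_\alpha x_0\|=O(\epsilon)$ for every $\alpha$ in
\[
 R=\{\alpha_1,\dots,\alpha_N\}\cup\{\tfrac35\alpha_i+\tfrac45\alpha_j:i\ne j\}.
\]
This set is admissible, as one of its scalar products is $6/5$.
Moreover, $x_0\perp\Vir_\frh$.

If $\epsilon=0$, then $x=x_0=0$ by Theorem \ref{th:kernel}(b).
Hence $W_1\cap W_2=\Vir_\frh$.
For $b\in\cB_1(I)\cap\cB_2(I)$, we therefore have $P_{\Vir}b\Omega=b\Omega$.
As $\Omega$ is separating, $b$ equals its vacuum-preserving conditional expectation onto $\Vir_N(I)$.
This proves the first claim.

If $N\ge5$, Theorem \ref{th:finite} gives $\|x_0\|=O(\epsilon)$.
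So $\|x\|\le C\epsilon$ for some $C>1$, and $\|P_1x\|^2\le(1-C^{-2})\|x\|^2$.
As $P_1P_2-P_{\Vir}=P_1(P_2-P_{\Vir})$, the second claim follows.
\end{proof}

\begin{remark}
Let $N\ge5$ and $\lambda=\|P_1P_2-P_{\Vir}\|<1$.
Let $E_1,E_2,E_{\Vir}$ be the vacuum-preserving conditional expectations onto the three subnets.
Since $(P_1P_2)^n-P_{\Vir}=(P_1P_2-P_{\Vir})^n$, we have
\[
 \big\|\big((E_1E_2)^n(b)-E_{\Vir}(b)\big)\Omega\big\|\le\lambda^n\|b\Omega\|\qquad\text{for all }b\in\cA(I).
\]
The net $\Vir_N$ is not strongly additive for $N\ge2$ \cite{BS90}, so it is not completely rational, although $\cB_1$ and $\cB_2$ are.
In the language of \cite{GR26}, where rational subalgebras correspond to fusion categories of topological lines, two such categories suffice to detect every field of $V_\Lambda$ outside the Virasoro subalgebra.
\end{remark}

\end{document}
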